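\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\CONT}{\mathrm C}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Open}{\mathbb O}
\newcommand*{\Ideals}{\mathbb I}
\newcommand*{\Cuntz}{\mathcal O}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Lils}{\mathcal L}
\newcommand*{\Bootstrap}{\mathcal B}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\Star}{$^*$\nobreakdash-}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
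\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Tight Models as Inductive Limits]{$\Cst$-Algebras over Finite Spaces:\\
Tight Models as Inductive Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the theorem of Meyer and Nest that every
  separable nuclear $\Cst$-algebra over a finite $T_0$-space~$X$ has a tight,
  stable, purely infinite, nuclear model in $X$-equivariant Kasparov theory.
  The model is obtained by iterating one block matrix construction.  The
  argument also gives tight models for non-nuclear $\Cst$-algebras.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If~$A$ is a $\Cst$-algebra over a topological space~$X$, then each open subset
$U\subseteq X$ determines an ideal $A(U)$.  When this lists every ideal of~$A$
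exactly once, $A$ is called tight.  Eberhard Kirchberg classified the tight
$\Cst$-algebras over~$X$ that are separable, nuclear, stable and
$\Cuntz_\infty$-absorbing by their $\KK(X)$-equivalence classes
(see \cite{Kirchberg,Gabe}).  For finite~$X$, Ralf Meyer and Ryszard Nest found
the range of this invariant: the class of every separable nuclear
$\Cst$-algebra over~$X$ occurs \cite[Theorem~5.3]{MN}.  The purpose of this
article is to prove their theorem more simply.

The proof in~\cite{MN}, which is the only one known to us, starts from the case
of a one-point space \cite[Proposition~8.4.5]{Rordam}; that case is obtained
from Kirchberg's $\Cuntz_2$-embedding theorem.  The fibres of~$A$ are replaced
by simple $\Cst$-algebras, which are then glued together along a filtration
of~$X$.  Each gluing step needs completely positive lifts, Busby invariants
that have a prescribed class and act on a prescribed ideal, a computation of the
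primitive ideal space of the resulting extension, and a comparison of exact
triangles.

Our proof uses none of these ingredients.  We embed~$A$ by a
$\KK(X)$-equivalence into an algebra~$A'$ of block matrices in which every
element of~$A$ generates one of the distinguished ideals $A'(U)$.  The inductive
limit of $A\subseteq A'\subseteq A''\subseteq\dotsb$ then has no room for other
ideals.  All points of~$X$ are treated at once, and the equivalence is an
explicit \Star{}homomorphism.  Nuclearity is preserved by the construction but
never needed for it, so the result is somewhat more general than the original
one.

Several ideas are borrowed.  Adjoining a $\KK$-trivial algebra through a split
extension, and then iterating a map $a\mapsto a\oplus\theta(a)$ where~$\theta$
factors through that algebra, is Kirchberg's method for the one-point case.
Marius Dadarlat adapted it to continuous fields over compact metrisable spaces
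\cite[Theorem~2.5]{Dadarlat}, and his argument is the closest predecessor of
ours.  Lemma~\ref{lem:limit} is a version of the familiar mapping telescope
argument (see \cite{RS}, \cite[Lemma~2.7]{MN:BC} and
\cite[Proposition~2.4]{Dadarlat}).  The crossed product in Lemma~\ref{lem:full}
is modelled on Joachim Cuntz's description of his algebras~\cite{Cuntz:Simple}
and on the Cuntz--Pimsner algebras of Alex Kumjian~\cite{Kumjian}.  The latter
settle the one-point case without nuclearity (see also
\cite[Theorem~2.1]{Meyer}).  What we add is the block matrix construction in
Proposition~\ref{pro:step}, which encodes the non-Hausdorff topology, and the
observation that the auxiliary algebras need not be simple if they are allowed
to change at each step.

\smallskip

Section~\ref{sec:over_X} fixes notation.  Section~\ref{sec:KK} lists the formal
properties of $\KK(X)$ that we use and applies them to inductive limits.  The
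main theorem is proved in Section~\ref{sec:tight}.
Section~\ref{sec:bootstrap}, which is independent of that proof, contains a
short argument for the fibrewise description of the bootstrap class
in~\cite{MN}.

Ideals are closed and two-sided, tensor products of $\Cst$-algebras are minimal,
and $0\in\N$.  We use freely that nuclearity passes to ideals, quotients,
extensions, inductive limits, tensor products, crossed products by~$\Z$ and
Morita equivalent algebras (see~\cite{BO}).

\section{\texorpdfstring{$\Cst$}{C*}-algebras over a finite space}
\label{sec:over_X}

From now on, $X$ is a finite $T_0$-space.  The separation axiom, which is
implicit in \cite[Theorem~5.3]{MN}, is necessary because primitive ideal spaces
satisfy it.  We write $\Open(X)$ for the lattice of open subsets of~$X$ and
$\Ideals(A)$ for the lattice of ideals in a $\Cst$-algebra~$A$.

\begin{definition}
  \label{def:over_X}
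  A \emph{$\Cst$-algebra over~$X$} is a $\Cst$-algebra~$A$ with a map
  $\Open(X)\to\Ideals(A)$, $U\mapsto A(U)$, such that $A(\emptyset)=0$,
  $A(X)=A$, and
  \begin{equation}
    \label{eq:lattice}
    A(U\cap V)=A(U)\cap A(V),\qquad A(U\cup V)=A(U)+A(V).
  \end{equation}
  It is \emph{tight} if this map is an order isomorphism.  A linear map
  $f\colon A\to B$ between $\Cst$-algebras over~$X$ is \emph{equivariant} if
  $f(A(U))\subseteq B(U)$ for all~$U$.
\end{definition}

Finite $T_0$-spaces are sober.  Hence such a structure is the same as a
continuous map $\Prim(A)\to X$, and tightness means that this map is a
homeomorphism (see \cite[\S II.1]{Johnstone}).  So our definitions agree with
those in~\cite{MN}.

For $x\in X$, let~$U_x$ be the smallest open subset that contains~$x$ and
let~$V_x$ be the largest one that does not.  By~\eqref{eq:lattice}, for each
$a\in A$ there is a smallest open subset~$U$ with $a\in A(U)$.  We denote it by
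$\supp a$.  Then
\begin{equation}
  \label{eq:support}
  x\in\supp a\iff \supp a\not\subseteq V_x\iff a\notin A(V_x).
\end{equation}

\begin{definition}[see \cite{Gabe}]
  An equivariant \Star{}homomorphism $\varphi\colon A\to B$ is \emph{$X$-full}
  if, for each $a\in A$, the ideal generated by $\varphi(a)$ is $B(\supp a)$.
\end{definition}

\section{Bivariant \texorpdfstring{$K$}{K}-theory and inductive limits}
\label{sec:KK}

All $\Cst$-algebras in this section are separable.

\subsection{Formal properties}

The theory $\KK(X)$ is defined like Kasparov's, using only those cycles
$(\mathcal E,F)$ from~$A$ to~$B$ that satisfy
$A(U)\mathcal E\subseteq\mathcal E B(U)$ for all~$U$; see \cite{Bonkat} or
\cite[\S12]{Gabe}.  It is an additive category.  An equivariant
\Star{}homomorphism~$f$ has a class~$[f]$, which is invariant under equivariant
homotopy, and $[f+g]=[f]+[g]$ if $f$ and~$g$ have orthogonal ranges.  We
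call~$f$ an \emph{equivalence} if~$[f]$ is invertible, and we write $A\simeq0$
if~$A$ is a zero object.  We need four standard facts.

\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K:tensor} Give $A\otimes D$ the ideals $A(U)\otimes D$.  This
  operation is an additive bifunctor $\KK(X)\times\KK\to\KK(X)$
  \cite[\S3.2]{Bonkat}.  The algebra~$\Cuntz_2$ is $\KK$-equivalent to~$0$, and
  the unit map $\C\to\Cuntz_\infty$ is a $\KK$-equivalence \cite{Cuntz:K,RS}.
  Thus $A\otimes\Cuntz_2\simeq0$, and the map
  $A\to A\otimes\Cuntz_\infty\otimes\Comp$, $a\mapsto a\otimes1\otimes e_{11}$,
  is an equivalence.

\item\label{K:corner} Let~$p$ be a multiplier projection of a $\Cst$-algebra~$I$
  over~$X$ such that $pI(U)p$ generates the ideal $I(U)$ for each~$U$.  Then the
  inclusion $pIp\to I$ is an equivalence.  The imprimitivity bimodule~$Ip$
  gives its inverse.

\item\label{K:sum} A countable $\CONT_0$-direct sum of equivalences is an
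  equivalence.  To see this, take the direct sum of the inverse cycles and of
  the homotopies, all normalised by $\lVert F\rVert\le1$.

\item\label{K:excision} A diagram $I\into E\prto Q$ over~$X$ is a
  \emph{semi-split extension} if $I(U)\into E(U)\prto Q(U)$ is exact for
  all~$U$ and there is an equivariant completely positive contractive section
  $Q\to E$.  Such an extension has natural six-term exact sequences in both
  variables of $\KK(X)$ \cite[Satz~3.3.10, Korollar~5.6.13]{Bonkat}.
\end{enumerate}

By the Yoneda Lemma, \ref{K:excision} shows that $I\to E$ is an equivalence if
$Q\simeq0$, and that $E\to Q$ is one if $I\simeq0$.  With the Five Lemma, it
also shows that a morphism of semi-split extensions is an equivalence on the
middle terms if it is so on the ideals and the quotients.

\subsection{Inductive limits}

\begin{lemma}
  \label{lem:limit}
  Let $A_0\subseteq A_1\subseteq\dotsb\subseteq B$ be $\Cst$-algebras over~$X$
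  such that $\bigcup A_n$ is dense in~$B$ and $A_n(U)=A_n\cap B(U)$.  Suppose
  that there are equivariant completely positive contractions
  $E_n\colon B\to A_n$ that fix~$A_n$ pointwise.  If all the inclusions
  $A_n\to A_{n+1}$ are equivalences, then so is $A_0\to B$.
\end{lemma}

\begin{proof}
  Let
  \[
  Z\defeq\{f\in\CONT([0,\infty],B)\mid f([0,n])\subseteq A_n
  \text{ for all }n\in\N\},\qquad
  T\defeq\{f\in Z\mid f(\infty)=0\},
  \]
  and let $Z(U)$ and $T(U)$ consist of the functions with values in $B(U)$.
  Evaluation at the integers and at~$\infty$ gives extensions
  \[
  \bigoplus_{n\in\N}\CONT_0\bigl((n,n+1),A_{n+1}\bigr)\into T\prto
  \bigoplus_{n\in\N}A_n,\qquad\qquad T\into Z\prto B.
  \]
  Piecewise linear interpolation of a sequence $(a_n)$ is a section for the
  first.  Interpolation of the sequence $(E_n(b))$, which converges to~$b$, is
  a section for the second.  Both sections are equivariant completely positive
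  contractions.  In particular, they split $T(U)$ and $Z(U)$ into direct sums of
  vector spaces, simultaneously for all~$U$.  So $T$ and~$Z$
  inherit~\eqref{eq:lattice}, and both extensions are semi-split over~$X$.

  For the constant system $A_0=A_0=\dotsb$, the algebra~$T$ becomes the
  contractible algebra $\CONT_0([0,\infty),A_0)$.  Its inclusion into~$T$ is a
  morphism between the first extensions of the two systems.  This morphism is an
  equivalence on ideals and quotients by \ref{K:tensor} and~\ref{K:sum}.  Hence
  $T\simeq0$, so that $Z\to B$ is an equivalence.  Finally, the embedding
  $A_0\to Z$ by constant functions is an equivariant homotopy equivalence: use
  the homotopy $f_s(t)\defeq f(\min\{s,t\})$ for $s\in[0,\infty]$.  The
  composite $A_0\to Z\to B$ is the given inclusion.
\end{proof}

\section{Making a \texorpdfstring{$\Cst$}{C*}-algebra tight}
\label{sec:tight}

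For nuclear~$A$, the following statement contains \cite[Theorem~5.3]{MN}.

\begin{theorem}
  \label{the:main}
  Let~$A$ be a separable $\Cst$-algebra over a finite $T_0$-space~$X$.  There is
  an equivariant embedding of~$A$ into a tight, separable, stable, purely
  infinite $\Cst$-algebra over~$X$ whose class in $\KK(X)$ is invertible.
  If~$A$ is nuclear, then the target may be chosen nuclear.
\end{theorem}

\subsection{Full embeddings}

We begin with a lemma that does not involve~$X$.  It takes the place of the
$\Cuntz_2$-embedding theorem, which would give $M=\Cuntz_2$ for nuclear~$C$.

\begin{lemma}
  \label{lem:full}
  For each separable $\Cst$-algebra~$C$, there are a separable $\Cst$-algebra
  $M\neq0$ and a \Star{}homomorphism $j\colon C\to M$ such that $j(c)$
  generates~$M$ as an ideal whenever $c\neq0$.  If~$C$ is nuclear, then~$M$ may
  be chosen nuclear.
\end{lemma}

\begin{proof}
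  After adjoining a unit, we may assume that~$C$ is a unital subalgebra of
  $\Bound(\Hils)$ for a separable Hilbert space $\Hils\neq0$.  Form
  $\Lils\defeq\bigotimes_{k\in\Z}\Hils$ with respect to a fixed unit vector
  in~$\Hils$.  For $n\in\Z$, single out the $n$th factor,
  $\Lils=\Lils_{<n}\otimes\Hils\otimes\Lils_{>n}$, and put
  \[
  F_n\defeq\Comp(\Lils_{<n})\otimes C\otimes1\subseteq\Bound(\Lils).
  \]
  If $m<n$, then $F_m\subseteq\Bound(\Lils_{<n})\otimes1\otimes1$ and hence
  $F_mF_n\subseteq F_n$.  By induction, $F_m+\dotsb+F_n$ is a $\Cst$-algebra,
  namely, an extension of a quotient of $F_m+\dotsb+F_{n-1}$ by the ideal~$F_n$.
  So $F\defeq\overline{\sum_{n\in\Z}F_n}$ is a separable $\Cst$-algebra, which
  is nuclear if~$C$ is.  Shifting the tensor factors gives an automorphism
  of~$F$ that maps~$F_n$ onto~$F_{n+1}$.  Let $M\defeq F\rtimes\Z$ and
  $j(c)\defeq e\otimes c\otimes1\in F_0$, where~$e$ is a rank-one projection
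  on~$\Lils_{<0}$.

  If $c\neq0$, then $e\otimes c$ is a non-zero operator on~$\Lils_{<1}$, so that
  $F_1\,j(c)\,F_1$ spans a dense subspace of~$F_1$.  The ideal in~$M$ generated
  by $j(c)$ therefore contains~$F_1$.  Being shift invariant, it contains~$F$,
  and so it equals~$M$.
\end{proof}

\subsection{The block matrix construction}

\begin{proposition}
  \label{pro:step}
  For each separable $\Cst$-algebra~$A$ over~$X$, there are a separable
  $\Cst$-algebra~$A'$ over~$X$, nuclear if~$A$ is, and an equivariant
  \Star{}homomorphism $\varphi\colon A\to A'$ such that
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{step:faithful} $A'(U)\subseteq A'(V)$ only if $U\subseteq V$;
  \item\label{step:retract} $\varphi$ has an equivariant completely positive
    contractive left inverse;
  \item\label{step:KK} $\varphi$ is an equivalence;
  \item\label{step:full} $\varphi$ is $X$-full.
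  \end{enumerate}
\end{proposition}

\begin{proof}
  For $x\in X$, let $j_x\colon A/A(V_x)\to M_x$ be as in Lemma~\ref{lem:full}.
  Put $N_x\defeq M_x\otimes\Cuntz_2$ and define $\theta_x\colon A\to N_x$ by
  $\theta_x(a)\defeq j_x(a+A(V_x))\otimes1$.  By~\eqref{eq:support},
  \begin{equation}
    \label{eq:theta}
    \theta_x(a)\text{ generates the ideal }N_x\text{ if }x\in\supp a,
    \quad\text{and}\quad\theta_x(a)=0\text{ otherwise.}
  \end{equation}
  Represent~$N_x$ faithfully on a separable Hilbert space~$\Hils_x$.  Add one
  more index $0\notin X$, with $\Hils_0\defeq\C$ and $U_0\defeq X$, and let
  $\Hils\defeq\bigoplus_{i\in X\sqcup\{0\}}\Hils_i$.  Let~$A^+$ be~$A$ with a
  new unit adjoined.  We view elements of $A^+\otimes\Bound(\Hils)$ as block
  matrices and identify~$N_x$ with $1\otimes N_x$ in the block $(x,x)$.  For
  $U\in\Open(X)$, define
  \begin{gather*}
    I(U)\defeq\bigoplus_{i,k\in X\sqcup\{0\}}
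    A(U\cap U_i\cap U_k)\otimes\Comp(\Hils_k,\Hils_i),\qquad
    Q(U)\defeq\bigoplus_{x\in U}N_x,\\
    A'(U)\defeq I(U)+Q(U).
  \end{gather*}
  We omit~$U$ from the notation if $U=X$.

  The map induced by $A^+\to\C$ kills~$I$ and is isometric on~$Q$, so the sum
  $I(U)+Q(U)$ is direct and closed.  Both summands are self-adjoint, and
  \[
  I(U)I(V)\subseteq I(U\cap V),\quad
  Q(U)Q(V)\subseteq Q(U\cap V),\quad
  Q(U)I(V)\subseteq I(U\cap V);
  \]
  the last inclusion holds because $x\in U$ implies $U_x\subseteq U$.
  Thus~$A'$ is a separable $\Cst$-algebra and each $A'(U)$ is an ideal in it.
  The conditions~\eqref{eq:lattice} hold for $I$ and~$Q$ block by block, hence
  also for~$A'$.  So $I\into A'\prto Q$ is a split extension of $\Cst$-algebras
  over~$X$.  Assertion~\ref{step:faithful} holds because no~$N_x$ vanishes.

  Let $\kappa\colon A\to I$ be the isomorphism onto the block $(0,0)$, and put
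  \[
  \theta\defeq\bigoplus_{x\in X}\theta_x\colon A\to Q,\qquad\qquad
  \varphi\defeq\kappa+\theta\colon A\to A'.
  \]
  The map~$\kappa$ is equivariant, so is~$\theta$ by~\eqref{eq:theta}, and their
  ranges are orthogonal.  Hence~$\varphi$ is an equivariant \Star{}homomorphism.
  Compression to the block $(0,0)$ is a left inverse as
  in~\ref{step:retract}.

  Multiplying $\kappa(A(U))$ by the blocks $(i,0)$ and $(0,k)$ of~$I$ gives a
  total subset of the block $(i,k)$ of $I(U)$.  Therefore,
  \begin{equation}
    \label{eq:corner}
    \kappa(A(U))\text{ generates }I(U)\text{ as an ideal in }I.
  \end{equation}
  In particular, $I$ is Morita equivalent to~$A$, so that~$A'$ is nuclear if~$A$
  is.  By~\ref{K:corner}, $\kappa$ is an equivalence.  Moreover,
  $Q=\bigl(\bigoplus M_x\bigr)\otimes\Cuntz_2\simeq0$ by~\ref{K:tensor}.  Hence
  $[\theta]=0$ and the inclusion $\iota\colon I\to A'$ is an equivalence.  So
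  $[\varphi]=[\iota\circ\kappa]$ is invertible.  This proves~\ref{step:KK}.

  For~\ref{step:full}, let $a\in A$ and $U\defeq\supp a$, and let
  $J\subseteq A'(U)$ be the ideal generated by $\varphi(a)$.  Fix $x\in U$.
  Since $N_x\varphi(a)N_x=N_x\theta_x(a)N_x$, we get $N_x\subseteq J$
  from~\eqref{eq:theta}.  Choose $n\in N_x$ and
  $v,w\in\Comp(\C,\Hils_x)$ with $v^*nw=1$.  Then
  \[
  \kappa(bc)=(b\otimes v^*)(1\otimes n)(c\otimes w)\in J
  \qquad\text{for all }b,c\in A(U_x),
  \]
  so that $\kappa(A(U_x))\subseteq J$.  Since $U=\bigcup_{x\in U}U_x$, it
  follows that~$J$ contains $Q(U)$ and $\kappa(A(U))$.  Now~\eqref{eq:corner}
  gives $J=A'(U)$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  Let $A_0\defeq A$ and $A_{n+1}\defeq A_n'$ as in Proposition~\ref{pro:step}.
  The connecting maps are injective by~\ref{step:retract}, and we treat them as
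  inclusions.  Let~$B$ be the inductive limit and let
  $B(U)\defeq\overline{\bigcup_n A_n(U)}$.  These are ideals with
  $B(U\cup V)=B(U)+B(V)$.  Composing the left inverses from~\ref{step:retract}
  and extending by continuity, we get completely positive contractions
  $E_n\colon B\to A_n$ that fix~$A_n$ and map $B(U)$ into $A_n(U)$.  Hence
  \begin{equation}
    \label{eq:intersect}
    A_n\cap B(U)=A_n(U).
  \end{equation}

  Let $a\in A_n$.  By~\eqref{eq:intersect}, $\supp a$ is the same in all~$A_m$
  with $m\ge n$.  By~\ref{step:full}, $a$ generates the ideal
  $A_{m+1}(\supp a)$ in~$A_{m+1}$ for all these~$m$.  So it generates
  $B(\supp a)$ in~$B$.  As in any inductive limit, an ideal $J\subseteq B$ is
  the closure of $\bigcup_n(J\cap A_n)$.  Thus~$J$ is a sum of ideals of the form
  $B(\supp a)$, and so $J=B(U)$ for some $U\in\Open(X)$.  If
  $B(U)\subseteq B(V)$, then $A_1(U)\subseteq A_1(V)$ by~\eqref{eq:intersect},
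  and $U\subseteq V$ by~\ref{step:faithful}.  Therefore, $U\mapsto B(U)$ is an
  order isomorphism $\Open(X)\to\Ideals(B)$.  In other words, $B$ is a tight
  $\Cst$-algebra over~$X$.

  The algebra~$B$ is separable, and it is nuclear if~$A$ is.  The inclusion
  $A\to B$ is an equivalence by \ref{step:KK} and Lemma~\ref{lem:limit}.  We
  compose it with the equivalence $B\to B\otimes\Cuntz_\infty\otimes\Comp$
  from~\ref{K:tensor}.  The target is stable, and it is purely infinite because
  every tensor product with~$\Cuntz_\infty$ is \cite[Proposition~4.5]{KR}.  It
  is still tight because $J\mapsto J\otimes D$ is an isomorphism
  $\Ideals(B)\to\Ideals(B\otimes D)$ for any simple nuclear~$D$
  (see \cite[Corollary~9.4.6]{BO}).  Separability and nuclearity are preserved
  as well.
\end{proof}

\section{The bootstrap class}
\label{sec:bootstrap}

For a $\Cst$-algebra~$D$ and $x\in X$, let $i_x(D)$ be~$D$ with $D(U)=D$ for
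$x\in U$ and $D(U)=0$ otherwise.  In~\cite{MN}, the bootstrap class
$\Bootstrap(X)$ is defined as the smallest localising subcategory of the
triangulated category $\KK(X)$ that contains all $i_x(\C)$.  For a one-point
space, it is the usual bootstrap class~$\Bootstrap$.  The \emph{fibre} of~$A$
at~$x$ is $A(x)\defeq A(U_x)/A(U_x\setminus\{x\})$.

The following criterion tells when the model in Theorem~\ref{the:main} lies in
$\Bootstrap(X)$.  The idea of the proof is that of Meyer and Nest.  We remove
one point at a time, so that sections need not be added up and then made
contractive again.

\begin{proposition}[{\cite[Corollary~4.13]{MN}}]
  A separable nuclear $\Cst$-algebra~$A$ over~$X$ lies in $\Bootstrap(X)$ if and
  only if all its fibres lie in~$\Bootstrap$.
\end{proposition}

\begin{proof}
  The functors $A\mapsto A(x)$ and~$i_x$ preserve mapping cones and countable
  direct sums, and they send generators to generators or to~$0$.  So they map
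  $\Bootstrap(X)$ into~$\Bootstrap$ and~$\Bootstrap$ into $\Bootstrap(X)$,
  respectively.  In particular, the condition is necessary.

  Conversely, let all fibres lie in~$\Bootstrap$.  For $W\in\Open(X)$, view
  $A(W)$ as a $\Cst$-algebra over~$X$ with the ideals $A(W\cap U)$.  If
  $W\neq\emptyset$, choose a point~$x$ that is closed in~$W$.  There is an
  extension
  \[
  A(W\setminus\{x\})\into A(W)\prto i_x(A(x))
  \]
  over~$X$.  Since $A(x)$ is separable and nuclear, the quotient map
  $A(U_x)\to A(x)$ has a completely positive contractive section~\cite{CE}.
  This is an equivariant section for the extension above because~$U_x$ lies in
  every open subset that contains~$x$.  So the extension yields an exact
  triangle, and induction on the size of~$W$ shows that $A(W)$ lies in
  $\Bootstrap(X)$.  Now take $W=X$.
\end{proof}

\section{Outlook}
\label{sec:outlook}

Proposition~\ref{pro:step} relies on the minimal neighbourhoods~$U_x$.  An
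algebra placed at the point~$x$ can only be linked to the ideal
$\bigcap_{U\ni x}A(U)$, and for finite~$X$ these ideals generate all
the~$A(U)$.  For infinite spaces they may all vanish, as they do for
$\CONT([0,1])$ over $[0,1]$.  In Dadarlat's work on continuous fields, the part
of our algebra~$Q$ is played by $\CONT(X)\otimes\Cuntz_2$.  It would be
interesting to have an equally explicit substitute for~$Q$ over infinite
non-Hausdorff spaces.

\end{document}
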